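\documentclass[aps,showpacs,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{The form factor of the pion in the point-form spectator model:\\
optimal bounds and the role of the current normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The pion charge form factor is studied in the point-form spectator model for arbitrary interactions, quark masses and numbers of constituents. With the usual normalization of the current, and constituent charges of one sign, it is shown that $|F|\le(1+Q^2/4M_\pi^2)^{-3/2}$ and $\langle r^2\rangle\ge 9/(4M_\pi^2)$. Both bounds are optimal. The optimal bounds are also found for the known family of symmetric normalizations, from the geometric mean ($\nu=0$) to the arithmetic one ($\nu=3/2$). The bound on the squared radius becomes $(9/4-\nu^2)/M_\pi^2$ and vanishes at the end of the family. The measured radius and a $1/Q^2$ fall-off can be obtained together if and only if $\nu$ exceeds a critical value close to $1.43$. Wave functions that do so are constructed.
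\end{abstract}

\pacs{13.40.Gp, 12.39.Ki, 14.40.Aq}

\maketitle

\section{Introduction}

\noindent
The point-form spectator model~\cite{Klink} describes the nucleon form factors well with point-like quarks~\cite{Wagenbrunn}, but it is generally considered to fail for the pion. After a first calculation by Allen and Klink~\cite{Allen}, the failure was brought out by Amghar, Desplanques and Theu{\ss}l~\cite{ADT}. With Gaussian and Hulth\'en wave functions, they found squared charge radii of at least $15/(4M^2)$ and $3/M^2$, where $M$ is the pion mass. These values, $7.5$ and $6\,{\rm fm}^2$, are to be compared with a measured one of $0.43\,{\rm fm}^2$. Their form factors decrease like $Q^{-4}$ or faster, up to a logarithm, whereas QCD gives $Q^{-2}$~\cite{QCD}.

Later work supported this picture. Coester and Riska analyzed the scaling limit of the model~\cite{CR}. He, Juli\'a-D\'{\i}az and Dong could not describe the pion with Gaussian or rational wave functions~\cite{He}. Better results were obtained by changing the approach, through constraints from space-time translations and two-body currents~\cite{DD}, or through a coupled-channel treatment of electron scattering~\cite{Biernat}. In parallel, Melde {\it et al.} showed that the spectator current contains a normalization factor which covariance and the value of the charge do not fix. They studied its effect on baryons~\cite{Melde1,Melde2}.

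The evidence against the model thus rests on particular quark--antiquark wave functions. It leaves open whether another interaction, additional constituents or another normalization could succeed. We settle these questions for the normalizations of Refs.~\cite{Melde1,Melde2} and point-like Dirac quarks. We first derive the least upper bound of the form factor at every $Q^2$, over all states. For the usual normalization, it turns the finding of Ref.~\cite{ADT} into a general impossibility. We then show that, close to the arithmetic-mean normalization, both discrepancies can be removed without explicit two-body currents.

The closest earlier results belong to heavy-quark physics. The slope of the Isgur--Wise function is at least $3/4$~\cite{LOPR,Uraltsev}, and the extremal function is $[2/(w+1)]^{3/2}$~\cite{Jugeau}. Le Yaouanc, Oliver and Raynal derived such constraints from the unitary representation of the Lorentz group carried by the light constituents~\cite{LOR}. We borrow their viewpoint. What is added here is that it applies exactly to a struck quark of finite mass, that it extends to normalizations which spoil unitarity, and that the resulting condition on the radius is also sufficient.

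\section{Expressions of the form factor}

\noindent
We work in the Breit frame, where the initial and final four-velocities are $\lambda_{i,f}=(c,0,0,\mp s)$, with
\begin{equation}
s=\sinh\frac{\chi}{2}=\frac{Q}{2M},\qquad
c=\cosh\frac{\chi}{2}=\sqrt{1+\frac{Q^2}{4M^2}}.
\end{equation}
The form factor is read from the time component of the current. The squared radius is the limit of $6(1-F)/Q^2$ at $Q^2\to0$.

\subsection{Arbitrary number of constituents}

\noindent
The pion is any normalized state of spin zero, possibly a superposition of components with different numbers of constituents. Charged constituents are Dirac particles of nonzero mass. Neutral ones may have any mass and spin. The current acts on one constituent at a time and conserves their number, so that
\begin{equation}
F=\sum_\alpha W_\alpha\, q_\alpha\, F_\alpha ,\qquad
\sum_\alpha W_\alpha\, q_\alpha=1,\qquad
Z\equiv\sum_\alpha W_\alpha\,|q_\alpha| .
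\label{sum}
\end{equation}
Here $\alpha$ specifies the component, the struck constituent and its charge $q_\alpha$. The corresponding probability is $W_\alpha$, and $F_\alpha(0)=1$. One has $Z=1$ when all charges have the same sign, for instance for a $u\bar d$ pair with any number of gluons.

Consider one term, with a struck quark of mass $m$, labelled 1. In the rest frame of the pion, let $p^\mu$ be the total four-momentum of the spectators. The struck quark has momentum $-\vec p$ and energy $\omega=\sqrt{m^2+\vec p^{\,2}}$, and the free mass is $M_0=\omega+p^0$. Primes will refer to the rest frame of the final pion.

The normalization factors of Ref.~\cite{Melde1} are $(M/M_0)^{3z}(M/M_0')^{3(1-z)}$, with $0\le z\le1$. Symmetrized between initial and final states, in accordance with time reversal~\cite{Melde2}, they become
\begin{equation}
{\cal N}_\nu=\Big(\frac{M^2}{M_0M_0'}\Big)^{3/2}\cosh \nu y,\qquad
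y=\ln\frac{M_0'}{M_0},\qquad
0\le\nu=3\,\big|z-\tfrac12\big|\le\tfrac32 .
\label{norm}
\end{equation}
The usual choice, $\nu=0$, is the geometric mean of $(M/M_0)^3$ and $(M/M_0')^3$. The choice $\nu=3/2$ is their arithmetic mean. The first factor in ${\cal N}_\nu$ cancels the Jacobians of the velocity states, and the matrix element of Ref.~\cite{Melde1} takes the form
\begin{equation}
F_\alpha\,(\lambda_f+\lambda_i)^\mu=
\sum_{\rm spins}\int\prod_{n\ge2}\Big(\frac{d\vec p_n}{p_n^0}\sqrt{\omega_n\omega_n'}\Big)\;
\psi_f^*\;\frac{\bar u(p_1')\gamma^\mu u(p_1)}{\sqrt{\omega\,\omega'}}\;\psi_i\;\cosh\nu y .
\label{pfsm}
\end{equation}
The $\omega_n$ are the rest-frame energies of the spectators, and $\bar uu=2m$. The functions $\psi_{i,f}$ are the rest-frame wave function $\psi$, normalized with the measure $\prod_{n\ge2}d\vec k_n$, multiplied by the Wigner rotations of the boosts to $\lambda_{i,f}$.

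The Hilbert space ${\cal H}$ of the spectators, with measure $\prod d\vec k_n/\omega_n$, carries a unitary representation of the Lorentz group. We denote its generators by $\vec J$ and $\vec K$. Since $u^\dagger u=2\omega$,
\begin{equation}
\Psi=\sum_\sigma\frac{u(-\vec p,\sigma)}{\sqrt{2\omega}}\otimes
\Big(\prod_{n\ge2}\omega_n\Big)^{1/2}\psi_\sigma
\end{equation}
is a unit vector of $\mathbb C^4\otimes{\cal H}$. It is invariant under rotations.

The Wigner rotation of the struck quark combines with $u(p_1)$ to give $S\,u(-\vec p,\sigma)$, where $S$ is the Dirac matrix of the boost to $\lambda_i$. This matrix is hermitian, and the boost to $\lambda_f$ is represented by $S^{-1}$. In the time component of Eq.~(\ref{pfsm}), the two therefore cancel: $(S^{-1})^\dagger S=1$. Only the boost of the spectators remains:
\begin{equation}
F_\alpha=\frac1c\,\langle\Psi|\,U\cosh\nu y\,|\Psi\rangle,\qquad
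U=e^{-i\chi K_3},\qquad y=U^{-1}\ell\, U-\ell,\qquad \ell=\ln M_0 .
\label{master}
\end{equation}
This identity holds for any quark mass. The direction of the boost is immaterial, as $\Psi$ is a scalar.

Along a boost in the direction $j$, the rates of change of $p^0$ and $\omega$ are $p_j$ and $p^0p_j/\omega$. That of $\ell$ is therefore $p_j/\omega$. With a suitable sign convention for $\vec K$,
\begin{equation}
[K_j,\ell\,]=i\,\frac{p_j}{\omega},\qquad\text{and hence}\qquad |y|\le\chi .
\label{comm}
\end{equation}

\subsection{Quark--antiquark case}

\noindent
For two constituents of equal mass in a spin singlet, with a real wave function $\phi(k)$ normalized with $d\vec k/(2\pi)^3$, the spin sum in Eq.~(\ref{pfsm}) is the trace evaluated in Ref.~\cite{ADT}. One has
\begin{equation}
F=\frac1c\int\frac{d\vec p}{(2\pi)^3}\;\phi(k')\,\phi(k)\,\cosh\nu y ,
\label{adt}
\end{equation}
which is the formula of that work when $\nu=0$. Here $\vec p$ and $e_p$ are the momentum and energy of the spectator in the Breit frame. The rest-frame energies are $\omega,\omega'=c\,e_p\pm s\,p_z$.

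We introduce the quark rapidity $\zeta$ and a reduced wave function,
\begin{equation}
k=m\sinh\zeta,\qquad f(\zeta)=\frac{k\sqrt{\omega}}{\sqrt2\,\pi}\,\phi(k),\qquad
\int_0^\infty f^2\,d\zeta=1 .
\end{equation}
After integration over the azimuth, $d\vec p=\pi(\omega+\omega')\,d\omega\,d\omega'/(c\sinh\chi)$. Equation~(\ref{adt}) becomes
\begin{equation}
F=\frac{1}{2c^2\sinh\chi}\iint_{|\zeta-\zeta'|\le\chi\le\zeta+\zeta'}
d\zeta\,d\zeta'\;f(\zeta)\,f(\zeta')\,\cosh\frac y2\,\cosh\nu y,\qquad
y=\ln\frac{\cosh\zeta'}{\cosh\zeta}.
\label{two}
\end{equation}

\section{Analytic results}

\subsection{Bounds for all states}

\noindent
The results are conveniently expressed with the weight
\begin{equation}
w_\chi(x)=\frac{\cosh(x/2)}{2c^2\sinh\chi},\qquad |x|\le\chi .
\end{equation}
We shall show that every state satisfies
\begin{equation}
|F(Q^2)|\le Z\,E_\nu(Q^2),
\label{bound}
\end{equation}
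where
\begin{equation}
E_\nu=\int_{-\chi}^{\chi}dx\;w_\chi(x)\cosh\nu x
=\frac{1}{2c^2\sinh\chi}\left[\frac{\sinh(\nu+\frac12)\chi}{\nu+\frac12}
+\frac{\sinh(\nu-\frac12)\chi}{\nu-\frac12}\right].
\label{env}
\end{equation}
This function increases with $\nu$. Particular cases are
\begin{equation}
E_0=\frac1{c^3},\qquad E_1=\frac{2c^2+1}{3c^3},\qquad E_{3/2}=1 .
\label{cases}
\end{equation}

The first step is to express the boost through the Casimir operator $D=2\vec J\cdot\vec K$. In any unitary representation, $D$ is essentially self-adjoint on the smooth vectors, and its spectral projectors commute with the group~\cite{NS}. We need the following identity, valid for every rotation-invariant vector $\Phi$ of $\mathbb C^4\otimes{\cal H}$:
\begin{equation}
\frac1c\,\langle\Phi|U|\Phi\rangle=\int_{-\chi}^{\chi}dx\;w_\chi(x)\,
\langle\Phi|e^{-ixD}|\Phi\rangle .
\label{lemma}
\end{equation}
It is an operator form of Eqs.~(48) and (51) of Ref.~\cite{LOR}. We give a short direct derivation.

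Under rotations, $\mathbb C^4$ consists of two spins $1/2$. In the state $\Phi$, the spectators therefore have angular momentum $1/2$, and $\langle\Phi|\vec J\,X|\Phi\rangle=0$ for any scalar operator $X$. On the subspace of ${\cal H}$ with this angular momentum, write $\vec J=\vec\sigma/2$. The projection of $U$ on that subspace commutes with $J_3$, so it has the form $A+\sigma_3B$ with scalar operators $A(\chi)$ and $B(\chi)$. Only $A$ contributes to Eq.~(\ref{lemma}). By continuity, it is enough to calculate it on spectral subspaces where $D$ is bounded.

The relations $U^{-1}J_1U=J_1\cosh\chi-K_2\sinh\chi$ and $U^{-1}J_2U=J_2\cosh\chi+K_1\sinh\chi$ allow one to eliminate $K_1$ and $K_2$:
\begin{equation}
UD=2i\Big(\frac{dU}{d\chi}+U\coth\chi\Big)J_3+\frac{2}{\sinh\chi}\,(J_2UJ_1-J_1UJ_2).
\end{equation}
Projecting, and separating the coefficients of $\sigma_3$ and $1$, we get
\begin{equation}
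\frac{d}{d\chi}(c^2A)=-i\,c^2BD,\qquad
\frac{d}{d\chi}(s^2B)=-i\,s^2AD,
\end{equation}
with $A(0)=1$ and $B(0)=0$. An integration by parts verifies that a solution is
\begin{equation}
A=\frac{1}{2c\sinh\chi}\int_{-\chi}^{\chi}dx\,\cosh\frac x2\;e^{-ixD},\qquad
B=\frac{1}{2s\sinh\chi}\int_{-\chi}^{\chi}dx\,\sinh\frac x2\;e^{-ixD}.
\end{equation}
Since $c$ and $s$ increase with $\chi$, the difference of two solutions obeys $\|\delta A\|+\|\delta B\|\le\|D\|\int_0^\chi(\|\delta A\|+\|\delta B\|)$. It vanishes by Gronwall's inequality. This proves Eq.~(\ref{lemma}).

The second step accounts for the factor $\cosh\nu y$, which can be as large as $\cosh\nu\chi$. We use a conjugation of the Combes--Thomas type~\cite{CT}. For real $\tau$, Eq.~(\ref{comm}) gives
\begin{equation}
e^{i\tau\ell}\,D\,e^{-i\tau\ell}=D+\tau\beta,\qquad \beta=\frac{2\vec J\cdot\vec p}{\omega}.
\label{conj}
\end{equation}
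A system of angular momentum $1/2$ has helicity $\pm1/2$. On our subspace, therefore,
\begin{equation}
\beta^2=\vec p^{\,2}/\omega^2<1 .
\end{equation}
As $\beta$ is bounded, the smooth vectors are a core for $D+\tau\beta$, and Eq.~(\ref{conj}) is an equality of self-adjoint operators. The vector $\Phi=e^{-i\tau\ell}\Psi$ is rotation invariant, so that Eq.~(\ref{lemma}) yields
\begin{equation}
\frac1c\,\langle\Psi|\,U e^{i\tau y}\,|\Psi\rangle=
\int_{-\chi}^{\chi}dx\;w_\chi(x)\,\langle\Psi|e^{-ix(D+\tau\beta)}|\Psi\rangle .
\label{entire}
\end{equation}

The left-hand side is an entire function of $\tau$ because $y$ is bounded. So is the right-hand side, by the Dyson expansion
\begin{equation}
e^{-ix(D+\tau\beta)}=\sum_{n\ge0}\tau^n\,V_n(x),\qquad \|V_n(x)\|\le\frac{|x|^n}{n!}.
\end{equation}
We may thus put $\tau=\pm i\nu$ and take the average. With Eq.~(\ref{master}), this gives
\begin{equation}
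F_\alpha=\int_{-\chi}^{\chi}dx\;w_\chi(x)\sum_{n\ge0}(-\nu^2)^n\,
\langle\Psi|V_{2n}(x)|\Psi\rangle .
\label{series}
\end{equation}
The modulus of the sum is at most $\cosh\nu x$. Hence $|F_\alpha|\le E_\nu$, and Eq.~(\ref{bound}) follows from Eq.~(\ref{sum}).

Equation~(\ref{series}) also gives the radius. When $Z=1$, the direct sum of the vectors $\sqrt{W_\alpha q_\alpha}\,\Psi_\alpha$ has unit norm, and the equation holds for $F$ itself with this vector. One has $V_0=e^{-ixD}$, while $V_2/x^2$ tends strongly to $-\beta^2/2$ at $x\to0$. To order $\chi^2\simeq Q^2/M^2$, the integrals of $w_\chi$ and $x^2w_\chi$ are $1-3\chi^2/8$ and $\chi^2/3$. We obtain
\begin{equation}
M^2\langle r^2\rangle=\frac94+\langle D^2\rangle-\nu^2\Big\langle\frac{\vec p^{\,2}}{\omega^2}\Big\rangle
\;\ge\;\frac94-\nu^2\qquad(Z=1).
\label{radius}
\end{equation}
The inequality is strict for $\nu>0$. The radius is infinite if $\langle D^2\rangle$ is.

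\subsection{Optimality of the bounds}

\noindent
The bounds are approached by quark--antiquark states, for any given $m>0$. We first note two consequences of Eq.~(\ref{two}).

Since $|y|\le|\zeta-\zeta'|$, the kernel of that equation is nonnegative and at most $w_\chi(x)\cosh\nu x$, with $x=\zeta'-\zeta$. By the Schwarz inequality, it defines an operator of norm at most $E_\nu\le1$. This is an independent check of Eq.~(\ref{bound}). It also shows that, for two normalized functions and all $Q^2$,
\begin{equation}
\big|F[f]-F[\tilde f]\big|\le2\,\|f-\tilde f\| .
\label{cont}
\end{equation}

Next, let $f(0)=0$, with $df/d\zeta$ square integrable, and extend $f$ to an odd function. As $y$ is even in $\zeta$ and in $\zeta'$, the double integral in Eq.~(\ref{two}) is half the integral over the whole strip $|\zeta-\zeta'|\le\chi$. Expanding to second order in $x$, we find
\begin{equation}
M^2\langle r^2\rangle=\frac52+\int_0^\infty d\zeta\left[\Big(\frac{df}{d\zeta}\Big)^2
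-\Big(\nu^2+\frac14\Big)f^2\tanh^2\zeta\right].
\label{radtwo}
\end{equation}
For $\nu=0$ and $\phi\propto\exp(-k^2/2b^2)$, this gives $15/4+3m^2/(2b^2)$, in agreement with Ref.~\cite{ADT}.

Now take a Gaussian in the rapidity,
\begin{equation}
f(\zeta)=N\tanh\zeta\;g_a(\zeta-R),\qquad g_a(\xi)=(2a/\pi)^{1/4}\,e^{-a\xi^2},
\label{trial}
\end{equation}
where $N$ ensures the normalization. Shift both integration variables in Eq.~(\ref{two}) by $R$, and let $R\to\infty$. Then $N\to1$, $\tanh\zeta\to1$ and $y\to x$, and the condition $\chi\le\zeta+\zeta'$ disappears. Dominated convergence gives
\begin{equation}
F\;\longrightarrow\;F_{\nu,a}=\int_{-\chi}^{\chi}dx\;w_\chi(x)\,\cosh\nu x\;e^{-ax^2/2},
\qquad
M^2\langle r^2\rangle\;\longrightarrow\;\frac94-\nu^2+a .
\label{limit}
\end{equation}
The convergence of $F$ is uniform on bounded intervals of $Q^2$. It is in fact uniform on the whole half-line, because $0\le F\le N^2F_{\nu,a}$ and $F_{\nu,a}$ vanishes at infinity.

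When $a\to0$, $F_{\nu,a}$ tends to $E_\nu$ at each $Q^2$. Thus $E_\nu$ is the least upper bound of $F$ over the states with $Z=1$, and $9/4-\nu^2$ is the greatest lower bound of $M^2\langle r^2\rangle$.

\subsection{Wave functions with given radius and asymptotic behavior}

\noindent
Let $1/2<\nu\le3/2$, and let $m$, $a$, $\Lambda$ and $\epsilon$ be any positive numbers. We shall construct a continuous, nodeless quark--antiquark wave function such that
\begin{equation}
M^2\langle r^2\rangle=\frac94-\nu^2+a,\qquad
\lim_{Q^2\to\infty}Q^2F=\Lambda^2,\qquad
\sup_{Q^2\ge0}|F-F_{\nu,a}|<\epsilon .
\label{exist}
\end{equation}

Put $\kappa=\nu-1/2$, and suppose that $f(\zeta)\cosh^\kappa\zeta$ is bounded and has a limit $C$ at infinity. Using the symmetry between $\zeta$ and $\zeta'$, Eq.~(\ref{two}) may be written
\begin{equation}
F=\frac{1}{4c^2\sinh\chi}\int_0^\infty d\zeta\,f(\zeta)\int_{|\chi-\zeta|}^{\chi+\zeta}d\zeta'\,f(\zeta')
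\left[\Big(\frac{\cosh\zeta'}{\cosh\zeta}\Big)^{\kappa+1}+\Big(\frac{\cosh\zeta'}{\cosh\zeta}\Big)^{\kappa}\right].
\end{equation}
The prefactor behaves like $2e^{-2\chi}$. In the second term, the integral of $f\cosh^\kappa\zeta'$ is at most a constant times $\zeta$, so this term contributes $O(e^{-2\chi})$. In the first term, $e^{-\chi}\int f\cosh^{\kappa+1}\zeta'\,d\zeta'$ tends to $C\sinh\zeta$ and is at most a constant times $e^\zeta$. The remaining integrand is then dominated by a multiple of $e^{-2\kappa\zeta}$. Since $Q^2\sim M^2e^\chi$,
\begin{equation}
\lim_{Q^2\to\infty}Q^2F=2M^2C\int_0^\infty d\zeta\;\frac{f(\zeta)\tanh\zeta}{\cosh^\kappa\zeta}.
\label{asym}
\end{equation}

We apply this to
\begin{equation}
f(\zeta)=N\tanh\zeta\left[g_{a'}(\zeta-R)+\frac{\delta}{\cosh^\kappa(\zeta-L)}\right],
\qquad C=N\delta\,e^{\kappa L},
\label{full}
\end{equation}
with $(a',\delta)$ in a rectangle $[a_-,a_+]\times[0,\delta_0]$ and $0<a_-<a<a_+$. The added term and its derivative have norms $O(\delta)$, uniformly in $L$.

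Choose $a_\pm$ close to $a$, then $R$ large, then $\delta_0$ small. By Eqs.~(\ref{cont}) and (\ref{limit}), the third condition of Eq.~(\ref{exist}) holds on the whole rectangle, for every $L$. By Eqs.~(\ref{radtwo}) and (\ref{limit}), the radius is below the required value on the side $a'=a_-$ and above it on the side $a'=a_+$, again for every $L$.

The limit (\ref{asym}) is zero on the side $\delta=0$. On the side $\delta=\delta_0$, both $N$ and the integral have positive lower bounds independent of $L$ and $a'$. The limit therefore exceeds $\Lambda^2$ on that side once $L$ is large enough. Fix such an $L$.

We now have two continuous functions on the rectangle, each of which passes its required value between one pair of opposite sides. By the Poincar\'e--Miranda theorem, the two-dimensional intermediate value theorem, they take these values at a common point. This establishes Eq.~(\ref{exist}).

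The wave function so obtained is the ground state of an admissible mass operator. As in the spectral definition of Ref.~\cite{CR}, one may take $M\Pi+M_1(1-\Pi)$, where $\Pi$ projects on it and $M_1>M$. The elastic current is conserved, because its longitudinal Breit-frame component has an integrand odd in $p_z$.

\section{Discussion}

\subsection{Charge radius}

\noindent
With $M=139.57$ MeV and $\langle r^2\rangle^{1/2}=0.659$ fm~\cite{PDG}, one has $1/M^2=2.00\,{\rm fm}^2$ and $M^2\langle r^2\rangle=0.217$. For $\nu=0$, Eq.~(\ref{radius}) gives $\langle r^2\rangle\ge4.5\,{\rm fm}^2$, ten times the measured value. No choice of interaction, quark masses or gluonic components can reduce it further.

More generally, Eqs.~(\ref{radius}) and (\ref{exist}) show that a state with $Z=1$ and the measured radius exists if and only if
\begin{equation}
\nu>\nu_c=\sqrt{\tfrac94-M^2\langle r^2\rangle}\simeq1.43 .
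\label{crit}
\end{equation}
In that case, it can also be given a $1/Q^2$ behavior with any positive coefficient.

The allowed interval is narrow, but its end point is distinguished. Replace $\cosh\nu y$ by any continuous even function $h(y)$ with $h(0)=1$. The limit $R\to\infty$, $a\to0$ of the form factor is then $\int w_\chi h\,dx$. It equals 1 at all $Q^2$, as for a point particle, exactly when
\begin{equation}
\int_0^\chi dx\,\cosh\frac x2\;h(x)=c^2\sinh\chi .
\end{equation}
Differentiation gives $h(x)=\cosh(3x/2)$. The arithmetic mean is the only such normalization for which this limit describes a point-like pion.

For $\nu=3/2$, Eq.~(\ref{radtwo}) is a sum of two positive terms:
\begin{equation}
M^2\langle r^2\rangle=\int_0^\infty d\zeta\,\Big(\frac{df}{d\zeta}\Big)^2+\frac52\Big\langle\frac{m^2}{\omega^2}\Big\rangle .
\end{equation}
The measured radius thus requires very relativistic quarks, with $\langle m^2/\omega^2\rangle<0.09$. By the uncertainty relation, it also requires a variance of $\zeta$ of at least $1/(4M^2\langle r^2\rangle)=1.15$. This variance must diverge if $M\to0$ at fixed radius. In that sense, the sensitivity to the pion mass stressed in Ref.~\cite{ADT} remains.

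\subsection{Asymptotic behavior}

\noindent
At large $Q^2$, Eq.~(\ref{env}) gives
\begin{equation}
E_0\sim\frac{8M^3}{Q^3},\qquad
E_\nu\sim\frac{4}{2\nu+1}\Big(\frac{M}{Q}\Big)^{3-2\nu}\quad(\nu>0).
\end{equation}
For $\nu<1/2$, the QCD power is therefore excluded, with or without logarithms, in every state with finite $Z$. This covers any sea of quark--antiquark pairs with a finite mean number. For $\nu=1/2$, the limit of $Q^2F$ cannot exceed $2ZM^2$. For $\nu>1/2$, Eq.~(\ref{asym}) shows that the $Q^{-2}$ law follows from a tail $\phi\propto k^{-1-\nu}$. Its coefficient is then a property of the wave function, and we have not related it to one-gluon exchange.

In the quark--antiquark case, the kernel of Eq.~(\ref{two}) is nonnegative. The bound $|F|\le E_\nu$ therefore survives the insertion of any Dirac form factor of the quark with modulus at most 1. Pauli terms and explicit many-body currents are not covered.

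\subsection{Comparison with earlier calculations}

\noindent
The largest form factor obtained in Ref.~\cite{ADT} within the model is the point-like limit of the Hulth\'en one. In our notation, it reads
\begin{equation}
\frac{\chi}{c^2\sinh\chi}=E_0\;\frac{\chi/2}{\sinh(\chi/2)} .
\end{equation}
It lies below the true envelope, by a factor of order $(M/Q)\ln(Q/M)$ at large $Q$. Likewise, the smallest squared radius quoted there, $3/M^2$, is not a bound for all wave functions. The optimal one is $9/(4M^2)$. The conclusion of Refs.~\cite{ADT,He} is nevertheless confirmed for $\nu=0$, in full generality.

A calculation with a Gaussian in $k$ would not reveal the possibility offered by $\nu=3/2$. For that wave function, Eq.~(\ref{radtwo}) gives $M^2\langle r^2\rangle>15/4-\nu^2$, which still means $\langle r^2\rangle>3\,{\rm fm}^2$. The normalization and the shape of the wave function have to be changed together.

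For $\nu=0$ and $Z=1$, Eq.~(\ref{series}) says that $F$ has exactly the integral representation found for Isgur--Wise functions in Ref.~\cite{LOR}, with $w=1+Q^2/(2M^2)$. The constraints on the curvature and higher derivatives derived there thus apply to the point-form pion too. This explains the failure of the usual model: it imposes the constraints of the heavy-quark limit on a meson made of light quarks.

\subsection{Numerical estimates}

\noindent
For the arithmetic mean, the limiting form factor of Eq.~(\ref{limit}) can be written with the standard normal distribution function $P$:
\begin{equation}
F_{3/2,a}=\frac{\sqrt{\pi/(2a)}}{\sinh\chi\,(1+\cosh\chi)}\sum_{n=1,2}e^{n^2/(2a)}
\left[P\Big(\frac{n+a\chi}{\sqrt a}\Big)-P\Big(\frac{n-a\chi}{\sqrt a}\Big)\right].
\label{closed}
\end{equation}
Its only parameter is $a=M^2\langle r^2\rangle$. Table~\ref{tab} gives its values for the round number $a=1/5$, or $\langle r^2\rangle=0.40\,{\rm fm}^2$. This value was chosen for illustration, with the data in view, and is not the result of a statistical fit.

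\begin{table}[htb]
\caption{The bounds of Eq.~(\ref{cases}) and the form factor of Eq.~(\ref{closed}), compared with the data of Ref.~\cite{Huber}. Only experimental errors are shown. Asterisks mark reanalyzed DESY data, and the other points are from Jefferson Lab.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$Q^2$ (GeV$^2$) & $E_0$ & $E_1$ & $F_{3/2,\,1/5}$ & experiment\\
\hline
0.35 & 0.078 & 0.310 & 0.545 & $0.632\pm0.023^*$\\
0.60 & 0.039 & 0.239 & 0.420 & $0.433\pm0.017$\\
0.70 & 0.032 & 0.222 & 0.385 & $0.473\pm0.023^*$\\
0.75 & 0.029 & 0.214 & 0.370 & $0.341\pm0.022$\\
1.00 & 0.019 & 0.186 & 0.311 & $0.312\pm0.016$\\
1.60 & 0.010 & 0.147 & 0.225 & $0.233\pm0.014$, $\;0.243\pm0.012$\\
2.45 & 0.0054 & 0.119 & 0.162 & $0.167\pm0.010$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The data exceed $E_0$ by factors between 8 and 31. With the usual normalization, sea quarks could account for the last point only if the mean sum of the absolute charges, $Z$, were about 30 or more. In contrast, Eq.~(\ref{closed}) is within 9\% of the six Jefferson Lab points, and it is 14\% and 19\% below the two DESY points. By Eq.~(\ref{exist}), this curve is approached as closely as desired by wave functions with a finite quark mass and a $1/Q^2$ asymptotic form factor.

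\section{Conclusion}

\noindent
We have determined the least upper bound of the pion form factor in the point-form spectator model, at every momentum transfer, for any interaction and any number of constituents with charges of one sign. Charges of both signs multiply the bound by at most $Z$. The derivation rests on the cancellation of the Dirac boosts of the struck quark in the Breit frame, which leaves a unitary Lorentz transformation of the spectators.

With the usual normalization, the failure found in Ref.~\cite{ADT} is independent of the wave function. The form factor falls at least like $Q^{-3}$ for any finite $Z$, and the squared radius is at least $4.5\,{\rm fm}^2$ for $Z=1$.

The failure does not extend to the whole family of spectator currents. Above the threshold of Eq.~(\ref{crit}), which includes the arithmetic mean, a quark--antiquark state can have both the measured radius and a $1/Q^2$ form factor. This is an existence result. It remains to be seen whether a realistic interaction produces the broad rapidity distribution that is needed, and how this current relates to those constrained by space-time translations~\cite{DD}.

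\begin{thebibliography}{99}

\bibitem{Klink} W. H. Klink, Phys. Rev. C {\bf 58}, 3587 (1998).

\bibitem{Wagenbrunn} R. F. Wagenbrunn, S. Boffi, W. Klink, W. Plessas and M. Radici, Phys. Lett. B {\bf 511}, 33 (2001).

\bibitem{Allen} T. W. Allen and W. H. Klink, Phys. Rev. C {\bf 58}, 3670 (1998).

\bibitem{ADT} A. Amghar, B. Desplanques and L. Theu{\ss}l, Phys. Lett. B {\bf 574}, 201 (2003), hep-ph/0301235.

\bibitem{QCD} G. R. Farrar and D. R. Jackson, Phys. Rev. Lett. {\bf 43}, 246 (1979); G. P. Lepage and S. J. Brodsky, Phys. Lett. B {\bf 87}, 359 (1979).

\bibitem{CR} F. Coester and D. O. Riska, Nucl. Phys. A {\bf 728}, 439 (2003), nucl-th/0306002.

\bibitem{He} J. He, B. Juli\'a-D\'{\i}az and Y. B. Dong, Phys. Lett. B {\bf 602}, 212 (2004), hep-ph/0407043.

\bibitem{DD} B. Desplanques, arXiv:0906.1889; B. Desplanques and Y. B. Dong, arXiv:1006.0578.

\bibitem{Biernat} E. P. Biernat, W. Schweiger, K. Fuchsberger and W. H. Klink, Phys. Rev. C {\bf 79}, 055203 (2009), arXiv:0902.2348.

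\bibitem{Melde1} T. Melde, L. Canton, W. Plessas and R. F. Wagenbrunn, Eur. Phys. J. A {\bf 25}, 97 (2005), hep-ph/0411322; see Eqs.~(2)--(4) and (24) there.

\bibitem{Melde2} T. Melde, K. Berger, L. Canton, W. Plessas and R. F. Wagenbrunn, Phys. Rev. D {\bf 76}, 074020 (2007); see also nucl-th/0612024.

\bibitem{LOPR} A. Le Yaouanc, L. Oliver, O. P\`ene and J.-C. Raynal, Phys. Lett. B {\bf 365}, 319 (1996), hep-ph/9507342.

\bibitem{Uraltsev} N. Uraltsev, Phys. Lett. B {\bf 501}, 86 (2001).

\bibitem{Jugeau} F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal, hep-ph/0604059.

\bibitem{LOR} A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:1407.1001.

\bibitem{NS} E. Nelson and W. F. Stinespring, Amer. J. Math. {\bf 81}, 547 (1959).

\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).

\bibitem{PDG} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).

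\bibitem{Huber} G. M. Huber {\it et al.}, Phys. Rev. C {\bf 78}, 045203 (2008), arXiv:0809.3052, Table I.

\end{thebibliography}

\end{document}
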